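\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\foh}{\tfrac{1}{2}}
\newcommand{\sumf}{\sum_{f\in H_k^{\pm}(N)}\omega_f^{\pm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an orthogonal test]{A Short Proof of an Orthogonal Test of the $L$-functions Ratios Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Miller and Montague proved under GRH that the Ratios Conjecture predicts the 1-level density of newforms of prime level $N$ and fixed sign, with a power saving, for support in $(-2,2)$. We give a short proof of their theorem. It follows from a single estimate in the half-plane of absolute convergence: just to the right of $\Re s=1$, the family average of $L'/L(s,f)$ equals its predicted value up to $O(|s|/N)$. One partial summation proves this estimate, treating all prime powers and all moduli in the Petersson formula together. The argument does not use GRH for the $L$-functions of the family, and it removes the term $N^{-1/2+\varepsilon}$ from the error.
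\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

The Ratios Conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ} predicts averages of quotients of $L$-functions over a family, and through them the statistics of the zeros, lower order terms included \cite{CS}. Miller \cite{Mil} tested it on the newforms of large level, and Miller and Montague \cite{MM} tested it on the even and odd newforms separately. The second test is the more delicate one. The recipe discards the non-diagonal terms of the Petersson formula, while Iwaniec, Luo and Sarnak \cite{ILS} had shown that these terms carry part of the main term once the family is split by sign. The purpose of this paper is to give a simpler proof that the prediction is nevertheless correct.

We recall the setting; the facts quoted here are in \cite{IK,ILS}. Fix an even weight $k\ge2$ and let $N$ be prime. Let $H_k^*(N)$ be the set of normalized newforms of weight $k$ and level $N$. Their Hecke eigenvalues obey Deligne's bound $|\lambda_f(n)|\le\tau(n)$, and for $\Re s>1$
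\begin{equation}\label{eq:euler}
L(s,f)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^s}
=\Big(1-\frac{\lambda_f(N)}{N^s}\Big)^{-1}\prod_{p\ne N}\Big(1-\frac{\lambda_f(p)}{p^s}+\frac1{p^{2s}}\Big)^{-1}.
\end{equation}
The function $\Lambda(s,f)=(\sqrt N/2\pi)^s\,\Gamma(s+\frac{k-1}2)L(s,f)$ is entire of order one, and
\begin{equation}\label{eq:sign}
\Lambda(s,f)=\epsilon_f\Lambda(1-s,f),\qquad \epsilon_f=-i^k\sqrt N\,\lambda_f(N)\in\{1,-1\}.
\end{equation}
Equivalently, $L(s,f)=\epsilon_fX_L(s)L(1-s,f)$, where
\[
X_L(s)=\bigg(\frac{\sqrt N}{2\pi}\bigg)^{1-2s}\frac{\Gamma(\frac{k+1}2-s)}{\Gamma(\frac{k-1}2+s)}.
\]
Let $H_k^\pm(N)$ consist of the forms with $\epsilon_f=\pm1$. We use the harmonic weights
\[
\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}(f,f)_N},\qquad
(f,g)_N=\int_{\Gamma_0(N)\backslash\mathbb H}f(z)\overline{g(z)}\,y^{k-2}\,dx\,dy,
\]
doubled to $\omega_f^\pm=2\omega_f$ on each half of the family.

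Let $\phi$ be an even Schwartz function such that $\hphi(\xi)=\int\phi(t)e^{-2\pi it\xi}\,dt$ is supported in $(-\sigma,\sigma)$, and let $R\ge3$ be a constant multiple of $N$. The weighted 1-level density is
\begin{equation}
D^\pm(\phi)=\sumf\sum_{\gamma_f}\phi\Big(\gamma_f\frac{\log R}{2\pi}\Big),
\end{equation}
where $\foh+i\gamma_f$ runs over the zeros of $\Lambda(s,f)$ with multiplicity. Since $\phi$ is entire, the $\gamma_f$ need not be real. Implied constants may depend on $k$, $\phi$, $R/N$ and the fixed parameters $\sigma,\beta,\delta,\varepsilon$, but never on $N$ or $\Im s$.

\subsection{The Ratios Conjecture's Recipe}

The recipe is a heuristic, and we need it only to name the quantities appearing in our theorems. One expands the numerator of a ratio by the approximate functional equation and the denominator as a Dirichlet series, keeps the diagonal of the family average, and completes the sums. For our family this gives \cite[\S2.2]{MM}
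\[
\sumf\frac{L(\frac12+\alpha,f)}{L(\frac12+\gamma,f)}\ \approx\ A(\alpha,\gamma)\pm X_L(\foh+\alpha)A(-\alpha,\gamma),
\]
where $A(\alpha,\gamma)$ is the analytic continuation of $\prod_p(1-p^{-1-\alpha-\gamma}+p^{-1-2\gamma})$. Differentiating in $\alpha$ at $\alpha=\gamma=s-\frac12$ gives the predicted average of $L'/L(s,f)$, namely
\begin{equation}\label{eq:M}
M^\pm(s)=\sum_p\frac{\log p}{p^{2s}}\mp X_L(s)\chi(2s-1),
\end{equation}
where, for $\Re w>0$,
\begin{equation}\label{eq:chi}
\chi(w)=\prod_p\Big(1+\frac1{(p-1)p^w}\Big)=\sum_{c\ge1}\frac{\mu^2(c)}{\varphi(c)c^w}.
\end{equation}
The resulting prediction for $D^\pm(\phi)$ is\footnote{This is \cite[Theorem 1.2]{MM}; we use the numbering of the arXiv version. There $\log N$ is printed in place of $\log(N/4\pi^2)$, both in the prediction and in the explicit formula, so their comparison is unaffected. The value given here is the one dictated by $X_L$.}
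\begin{equation}\label{eq:P}
\begin{split}
P^\pm(\phi)={}&\frac{\log(N/4\pi^2)}{\log R}\,\hphi(0)
+\frac2{\log R}\int_{-\infty}^\infty\frac{\Gamma'}{\Gamma}\Big(\frac k2+\frac{2\pi it}{\log R}\Big)\phi(t)\,dt\\
&+\sum_p\frac{2\log p}{p\log R}\,\hphi\Big(\frac{2\log p}{\log R}\Big)\\
&\mp2\lim_{u\downarrow0}\int_{-\infty}^\infty X_L(\foh+2\pi ix)\,\chi(u+4\pi ix)\,\phi(x\log R)\,dx.
\end{split}
\end{equation}

\subsection{Main Results}

We first prove the prediction \eqref{eq:M} itself, in a region where every Euler product converges absolutely.

\begin{thm}\label{thm:log}
Assume GRH for Dirichlet $L$-functions, including $\zeta(s)$, and fix $1<\beta<3/2$. Then on the line $\Re s=\beta$,
\[
\sumf\frac{L'}{L}(s,f)=M^\pm(s)+O\Big(\frac{|s|}{N}\Big).
\]
\end{thm}

For $\beta$ near $1$ the scaled test function has size at most about $N^{\sigma/2}$ on this line. Integrating against it gives the main theorem.

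\begin{thm}\label{thm:main}
Assume GRH for Dirichlet $L$-functions, including $\zeta(s)$. Let $\phi$ be an even Schwartz function with $\supp(\hphi)\subset(-\sigma,\sigma)\subseteq(-2,2)$, and let $R$ be a constant multiple of $N$. Then for every $\varepsilon>0$, as $N\to\infty$ through the primes,
\[
D^\pm(\phi)=P^\pm(\phi)+O\big(N^{\sigma/2-1+\varepsilon}\big).
\]
\end{thm}

\begin{rek}
This contains \cite[Theorem 1.3]{MM}, which also assumes GRH for $L(s,f)$ and has the error $O(N^{-1/2+\varepsilon}+N^{\sigma/2-1+\varepsilon})$. A proof of GRH for Dirichlet $L$-functions was announced in November 2026; see \cite[\S1]{CDFMS} for the reference. We have not checked it and so keep the hypothesis. Granting it, both theorems are unconditional.
\end{rek}

\subsection{Discussion}

The only earlier proof we know is that of \cite{MM}. It divides the prime powers $p^\nu$ in the explicit formula into the cases $\nu=1$, $\nu=2$ and $\nu\ge3$, and treats each with and without the factor $\epsilon_f$. For $\nu=1$ it imports the Bessel--Kloosterman analysis of \cite[Lemmas 6.5 and 6.6]{ILS}, together with a separate treatment of large moduli. The outcome is a series of Bessel transforms of $\hphi$, which is regularized and then transformed into the last line of \eqref{eq:P}.

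We replace these steps by three observations.
\begin{enumerate}
\item No cases are needed. The two halves of the Petersson formula form one series in which every modulus occurs once (Lemma \ref{lem:pet}), and the prime powers form one sum whose coefficients are essentially $\Lambda(n)$ (Lemma \ref{lem:euler}).
\item No truncation is needed. A geometric mean of the GRH bound and the Weil bound saves a small power of the modulus (Lemma \ref{lem:kloost}). With the trivial estimate $|J_{k-1}'|\le1$, this makes the errors summable over all moduli, even for $k=2$.
\item No matching of transforms is needed. For $\Re s>1$, a modulus $c$ prime to $N$ contributes exactly the $c$-th term of the absolutely convergent series $\mp X_L(s)\chi(2s-1)$. The test function plays no part in the arithmetic.
\end{enumerate}

The ingredients have a history. Detecting the sign through $\lambda_f(N)$, summing Kloosterman sums over primes under GRH, and using the Mellin transform of $J_{k-1}$ all go back to \cite{ILS}. In particular \eqref{eq:Egrh} is essentially their Lemma 6.1, which we reprove. Lemma \ref{lem:pet} is a newform version of Akbary's formula \cite{Ak}; see also Le Fourn \cite{LF}. The contour integral of \S\ref{sec:ratios} is the one used in \cite{CS,MM}. \v Cech \cite{Ce} deduced a 1-level density from a proved average of $L'/L$ for quadratic characters, using multiple Dirichlet series. Devin, Fiorilli and S\"odergren avoided GRH for $L(s,f)$ in the weight aspect \cite{DFS1}, and kept the terms $\lambda_f(p^\nu)$ in a single sum when studying the unsplit family of prime level \cite{DFS2}. With an extra average over the level, Chandee, Li and Milinovich \cite{CLM} obtain the main term for the split families with support in $(-3,3)$.

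In \S\ref{sec:ratios} we write the density and the prediction as integrals over the same line. In \S\ref{sec:theory} we prove the two theorems. No lemma of \cite{MM}, and none of the analysis of prime sums in \cite{ILS}, is assumed.

\section{The Ratios Conjecture}\label{sec:ratios}

\subsection{Preliminaries}

Put
\[
G(s)=\phi\Big(\frac{(s-\frac12)\log R}{2\pi i}\Big)=\int_{-\sigma}^{\sigma}\hphi(\xi)R^{(s-1/2)\xi}\,d\xi.
\]
Then $G$ is entire, $G(1-s)=G(s)$, and integration by parts gives
\begin{equation}\label{eq:G}
G(s)\ll R^{\sigma|\Re s-1/2|}(1+|s|)^{-3}.
\end{equation}
We also write $\frac{\Lambda'}{\Lambda}(s,f)=C(s)+\frac{L'}{L}(s,f)$, so that
\[
C(s)=\log\frac{\sqrt N}{2\pi}+\frac{\Gamma'}{\Gamma}\Big(s+\frac{k-1}2\Big).
\]
In any strip $\frac12\le\Re s\le\beta$ with $\beta<\frac32$, the functions $C$ and $X_L$ are holomorphic, and Stirling's formula gives $C(s)\ll|s|\log N$ and $X_L(s)\ll1$.

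\subsection{The weighted 1-level density and its prediction}

\begin{lem}\label{lem:contour}
For $1<\beta<3/2$,
\begin{align}
D^\pm(\phi)&=\frac1{\pi i}\int_{(\beta)}\sumf\Big(C(s)+\frac{L'}{L}(s,f)\Big)G(s)\,ds,\label{eq:Dint}\\
P^\pm(\phi)&=\frac1{\pi i}\int_{(\beta)}\big(C(s)+M^\pm(s)\big)G(s)\,ds.\label{eq:Pint}
\end{align}
\end{lem}

\begin{proof}
The residue theorem, applied as usual in the explicit formula \cite[\S5.5]{IK}, gives
\[
\sum_{\gamma_f}G(\foh+i\gamma_f)=\frac1{2\pi i}\bigg(\int_{(\beta)}-\int_{(1-\beta)}\bigg)\frac{\Lambda'}{\Lambda}(s,f)G(s)\,ds.
\]
The integrand changes sign under $s\mapsto1-s$, so the two lines contribute equally. This proves \eqref{eq:Dint}.

For \eqref{eq:Pint}, integrate term by term, which absolute convergence allows. For the terms $C(s)$ and $p^{-2s}\log p$, move to the line $s=\frac12+2\pi it/\log R$, on which $G(s)=\phi(t)$. This gives the first two lines of \eqref{eq:P}. In the remaining term, write $\chi(2s-1)=\lim_{u\downarrow0}\chi(2s-1+u)$ and take the limit outside by dominated convergence. For $u>0$ the function $\chi(2s-1+u)$ is holomorphic and bounded on $\Re s\ge\frac12$. We may therefore move to the line $s=\frac12+2\pi ix$, which gives the last line of \eqref{eq:P}.
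\end{proof}

\section{Number Theory}\label{sec:theory}

Write $e(x)=e^{2\pi ix}$, let $\Lambda(n)$ be the von Mangoldt function, and let $S(m,n;c)$ be the Kloosterman sum, the sum of $e((m\bar d+nd)/c)$ over the units $d$ modulo $c$. Besides the Petersson formula (Appendix \ref{app:pet}), we use three standard facts.

First, Weil's bound \cite[Corollary 11.12]{IK} gives
\begin{equation}\label{eq:weil}
|S(m,1;c)|\le\tau(c)\sqrt c\ll c^{2/3}.
\end{equation}
Second, under GRH, for every character $\psi$ modulo $c$ and every $x\ge1$,
\begin{equation}\label{eq:grh}
\sum_{n\le x}\Lambda(n)\psi(n)=\mathbf 1_{\psi=\psi_0}\,x+O\big(\sqrt x\log^2(2cx)\big),
\end{equation}
where $\psi_0$ is the principal character \cite[Theorem 13.7]{MV}. Third, the Bessel function $J=J_{k-1}$ satisfies \cite[6.561.14]{GR}
\begin{equation}\label{eq:weber}
\int_0^\infty J(y)y^w\,dy=2^w\,\frac{\Gamma(\frac{k+w}2)}{\Gamma(\frac{k-w}2)}\qquad(-k<\Re w<\foh),
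\end{equation}
and the formula $J(y)=\frac1\pi\int_0^\pi\cos((k-1)\theta-y\sin\theta)\,d\theta$ shows that for $y\ge0$
\begin{equation}\label{eq:J}
|J'(y)|\le1,\qquad |J(y)|\le\min(1,y).
\end{equation}

We start with the average of $\lambda_f(n)$ over the forms of one sign. For each $c\ge1$ define
\[
(\eta_c,\,a_c,\,q_c)=
\begin{cases}
(\pm1,\ \overline N,\ c\sqrt N)&\text{if }N\nmid c,\\
(i^k,\ 1,\ c)&\text{if }N\mid c,
\end{cases}
\qquad
W_c(x)=\frac{2\pi}{q_c}J\Big(\frac{4\pi\sqrt x}{q_c}\Big),
\]
where $\pm$ is the sign of the family and $N\overline N\equiv1\bmod c$. Note that $(a_c,c)=1$, and that for fixed $\delta>0$
\begin{equation}\label{eq:csum}
\sum_{c\ge1}\frac{c^{1-\delta}}{q_c^2}=\frac1N\sum_{N\nmid c}\frac1{c^{1+\delta}}+\sum_{N\mid c}\frac1{c^{1+\delta}}\ll\frac1N.
\end{equation}

\begin{lem}\label{lem:pet}
If $N\nmid n$, then
\[
\sumf\lambda_f(n)=\mathbf 1_{n=1}+\sum_{c\ge1}\eta_c\,S(a_cn,1;c)\,W_c(n)+O\Big(\frac{\tau(n)}N\Big).
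\]
In particular, the weights $\omega_f^\pm$ have sum $1+O(1/N)$.
\end{lem}

\begin{proof}
By \eqref{eq:sign}, the left side equals
\[
\sum_{f\in H_k^*(N)}\omega_f(1\pm\epsilon_f)\lambda_f(n)
=\sum_{f\in H_k^*(N)}\omega_f\big(\lambda_f(n)\mp i^k\sqrt N\lambda_f(nN)\big).
\]
Apply Lemma \ref{lem:new}. The term $\lambda_f(n)$ gives $\mathbf 1_{n=1}$ and the moduli with $N\mid c$. Up to the stated error, the other term gives
\[
\mp\sum_{c\ge1}S(nN,1;cN)\,\frac{2\pi}{c\sqrt N}\,J\Big(\frac{4\pi\sqrt n}{c\sqrt N}\Big).
\]
Here $S(nN,1;cN)$ is the sum of $e(n\bar d/c)\,e(d/cN)$ over the units $d$ modulo $cN$. If $N\mid c$, the shift $d\mapsto d+c$ permutes the units and multiplies each term by $e(1/N)$, so the sum vanishes. If $N\nmid c$, the Chinese Remainder Theorem factors it as $S(n,\overline N;c)\,S(0,\bar c;N)=-S(\overline Nn,1;c)$. This proves the formula.

For the last assertion take $n=1$. By \eqref{eq:weil} and \eqref{eq:J} the $c$-th term is $O(c^{2/3}/q_c^2)$, and \eqref{eq:csum} applies.
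\end{proof}

Next we express $L'/L$ linearly in the $\lambda_f(n)$. Given $s$ with $\Re s>1$, put
\[
b(p^\nu)=(1-p^{-2s})\log p\qquad(p\ne N,\ \nu\ge1),
\]
and $b(n)=0$ for all other $n$. The powers of any one prime contribute at most $\log x$ to $\sum_{n\le x}\Lambda(n)$. Hence, uniformly in $s$ and $N$,
\begin{equation}\label{eq:b}
|b(n)|\le2\Lambda(n),\qquad\sum_{n\le x}|b(n)-\Lambda(n)|\le2\log x\quad(x\ge1).
\end{equation}

\begin{lem}\label{lem:euler}
For $f\in H_k^*(N)$ and $\Re s>1$,
\[
\frac{L'}{L}(s,f)=\sum_p\frac{\log p}{p^{2s}}-\sum_{n\ge1}\frac{b(n)\lambda_f(n)}{n^s}+O\Big(\frac1N\Big).
\]
\end{lem}

\begin{proof}
Let $p\ne N$ and $z=p^{-s}$. The logarithmic derivative of the factor at $p$ in \eqref{eq:euler} is $\log p$ times
\[
\frac{2z^2-\lambda_f(p)z}{1-\lambda_f(p)z+z^2}
=1-\frac{1-z^2}{1-\lambda_f(p)z+z^2}
=z^2-(1-z^2)\sum_{\nu\ge1}\lambda_f(p^\nu)z^\nu.
\]
Since $|\lambda_f(N)|=N^{-1/2}$, the prime $N$ contributes $O(N^{-3/2}\log N)$ to each side.
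\end{proof}

The following lemma is the only place where GRH is used.

\begin{lem}\label{lem:kloost}
Assume GRH for Dirichlet $L$-functions, and fix $0<\delta<1/10$. Uniformly for $c\ge1$ and $x>0$,
\[
E_c(x):=\sum_{n\le x}b(n)S(a_cn,1;c)-\frac{\mu^2(c)}{\varphi(c)}\,x\ \ll\ c^{1-\delta}\min\big(x,\,x^{1/2+4\delta}\big).
\]
\end{lem}

\begin{proof}
Weil's bound and Chebyshev's estimate give $E_c(x)\ll c^{2/3}x$ for all $x>0$. This suffices for $x\le1$, so let $x\ge1$.

Put $K(n)=S(a_cn,1;c)$, and expand $K(n)\mathbf 1_{(n,c)=1}=\sum_\psi\kappa_\psi\psi(n)$ in Dirichlet characters modulo $c$. Evaluating two Ramanujan sums gives
\[
\kappa_{\psi_0}=\frac1{\varphi(c)}\ \sideset{}{^*}\sum_{d\bmod c}e\Big(\frac dc\Big)\ \sideset{}{^*}\sum_{n\bmod c}e\Big(\frac{a_cn\bar d}c\Big)=\frac{\mu^2(c)}{\varphi(c)}.
\]
Parseval's identity, first for multiplicative and then for additive characters, gives
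\[
\sum_\psi|\kappa_\psi|^2\le\frac1{\varphi(c)}\sum_{n\bmod c}|K(n)|^2=c,
\]
so $\sum_\psi|\kappa_\psi|\le c$ by Cauchy--Schwarz. Replacing $b(n)$ by $\Lambda(n)\mathbf 1_{(n,c)=1}$ changes $E_c(x)$ by $O(c\log^2(2cx))$; this follows from \eqref{eq:b}, since $|K(n)|\le c$ and $c$ has $O(\log2c)$ prime factors. Thus \eqref{eq:grh} yields
\begin{equation}\label{eq:Egrh}
E_c(x)\ll c\sqrt x\log^2(2cx)\ll c^{1+\delta}x^{1/2+\delta}.
\end{equation}
A weighted geometric mean of our two bounds finishes the proof:
\[
E_c(x)\ll\big(c^{1+\delta}x^{1/2+\delta}\big)^{1-6\delta}\big(c^{2/3}x\big)^{6\delta}\le c^{1-\delta}x^{1/2+4\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Write $\beta=1+5\delta$, so that $0<\delta<1/10$. By Lemma \ref{lem:euler}, and because the weights have sum $1+O(1/N)$, it is enough to show that
\begin{equation}\label{eq:goal}
V:=\sum_{n\ge1}\frac{b(n)}{n^s}\sumf\lambda_f(n)=\pm X_L(s)\chi(2s-1)+O\Big(\frac{|s|}N\Big).
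\end{equation}

Put $h_c(x)=x^{-s}W_c(x)$. From \eqref{eq:J} we have
\[
|h_c(x)|+x|h_c'(x)|\ll|s|\,q_c^{-2}\,x^{-1/2-5\delta}.
\]
Partial summation and Lemma \ref{lem:kloost} now give, uniformly in $Y\ge1$,
\begin{equation}\label{eq:ps}
\begin{split}
&\sum_{n\le Y}b(n)S(a_cn,1;c)h_c(n)-\frac{\mu^2(c)}{\varphi(c)}\int_0^Yh_c(x)\,dx\\
&\qquad=E_c(Y)h_c(Y)-\int_0^YE_c(x)h_c'(x)\,dx\\
&\qquad\ll\frac{|s|c^{1-\delta}}{q_c^2}\bigg(1+\int_0^1\frac{dx}{x^{1/2+5\delta}}+\int_1^\infty\frac{dx}{x^{1+\delta}}\bigg)
\ll\frac{|s|c^{1-\delta}}{q_c^2}.
\end{split}
\end{equation}
For the main term, substitute $y=4\pi\sqrt x/q_c$ and use \eqref{eq:weber}:
\begin{equation}\label{eq:mellin}
\int_0^\infty h_c(x)\,dx=\Big(\frac{q_c}{4\pi}\Big)^{1-2s}\int_0^\infty J(y)y^{1-2s}\,dy=\Big(\frac{q_c}{\sqrt N}\Big)^{1-2s}X_L(s).
\end{equation}
The same substitution, with \eqref{eq:J} and $1<\beta<3/2$, shows that
\begin{equation}\label{eq:abs}
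\int_0^\infty|h_c(x)|\,dx\ll q_c^{1-2\beta}\le c^{1-2\beta}.
\end{equation}

Insert Lemma \ref{lem:pet} into the part of $V$ with $n\le Y$. The diagonal disappears because $b(1)=0$, and the error terms total $O(1/N)$ because $\beta>1$. As the sum over $n$ is finite, we may take the sum over $c$ outside and apply \eqref{eq:ps}. By \eqref{eq:csum} the errors add up to $O(|s|/N)$, uniformly in $Y$. The bound \eqref{eq:abs} is summable over $c$, so we may let $Y\to\infty$ by dominated convergence. With \eqref{eq:mellin}, this gives
\[
V=X_L(s)\sum_{c\ge1}\eta_c\,\frac{\mu^2(c)}{\varphi(c)}\Big(\frac{q_c}{\sqrt N}\Big)^{1-2s}+O\Big(\frac{|s|}N\Big).
\]

If $N\nmid c$, then $\eta_c=\pm1$ and $q_c/\sqrt N=c$, so by \eqref{eq:chi} the $c$-th term is exactly the $c$-th term of $\pm X_L(s)\chi(2s-1)$. If $N\mid c$, the $c$-th terms of both series are $O(c^{1-2\beta})$, by \eqref{eq:abs} and by $X_L(s)\ll1$ respectively. These terms total $O(N^{1-2\beta})=O(1/N)$, which proves \eqref{eq:goal}.
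\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Subtract \eqref{eq:Pint} from \eqref{eq:Dint}. The weights have sum $1+O(1/N)$ and $C(s)\ll|s|\log N$, so Theorem \ref{thm:log} and \eqref{eq:G} give
\[
D^\pm(\phi)-P^\pm(\phi)\ll\frac{\log N}N\int_{(\beta)}|s|\,|G(s)|\,|ds|\ll N^{\sigma(\beta-1/2)-1}\log N.
\]
Choose $\beta\in(1,3/2)$ with $\sigma(\beta-1)<\varepsilon$.
\end{proof}

\begin{rek}
One may instead normalize the weights by their total mass, as in \cite[Appendix A]{MM}. By Lemma \ref{lem:pet} this multiplies $D^\pm(\phi)$ by $1+O(1/N)$. Moving the line in \eqref{eq:Pint} close to $\Re s=\frac12$ shows that $P^\pm(\phi)\ll N^\varepsilon$, so Theorem \ref{thm:main} holds for the normalized weights too.
\end{rek}

\appendix

\section{Petersson Formula}\label{app:pet}

Write the $m$-th Fourier coefficient of a cusp form $F$ as $\lambda_F(m)m^{(k-1)/2}$. If $F$ runs over an orthogonal basis of the cusp forms of weight $k$ and level $N$, then Petersson's formula \cite[Proposition 2.1]{ILS} states that
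\begin{equation}\label{eq:petersson}
\sum_F\omega_F\overline{\lambda_F(1)}\lambda_F(m)=\Delta(m),
\end{equation}
where
\[
\Delta(m)=\mathbf 1_{m=1}+2\pi i^k\sum_{N\mid c}\frac{S(m,1;c)}c\,J_{k-1}\Big(\frac{4\pi\sqrt m}c\Big).
\]
Its restriction to newforms is also standard (see \cite[Proposition 2.8]{ILS} and \cite[\S2]{DFS2}). We include the short deduction in the form we use.

\begin{lem}\label{lem:new}
Let $N\nmid n$, and let $m=n$ or $m=nN$. Then
\[
\sum_{f\in H_k^*(N)}\omega_f\lambda_f(m)=\Delta(m)+O\Big(\frac{\tau(n)}{N\gcd(m,N)}\Big).
\]
\end{lem}

\begin{proof}
The old space is the orthogonal sum of the planes spanned by $g$ and $g_N(z)=N^{k/2}g(Nz)$, where $g$ runs over the finitely many normalized eigenforms of weight $k$ and level $1$. The inner products are \cite[Lemma 2.4]{ILS}
\[
(g,g)_N=(g_N,g_N)_N=(N+1)(g,g)_1,\qquad(g,g_N)_N=\sqrt N\lambda_g(N)(g,g)_1.
\]
Inverting this $2\times2$ Gram matrix, we find that the plane contributes to \eqref{eq:petersson} a constant depending only on $g$, times
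\[
\frac{(N+1)\lambda_g(m)-N\lambda_g(N)\lambda_g(m/N)}{(N+1)^2-N\lambda_g(N)^2},
\]
where $\lambda_g(m/N)=0$ if $N\nmid m$. The numerator is $(N+1)\lambda_g(n)$ when $m=n$, and $\lambda_g(N)\lambda_g(n)$ when $m=nN$. By Deligne's bound these are $O(N\tau(n))$ and $O(\tau(n))$, and the denominator is at least $(N-1)^2$.
\end{proof}

\end{document}
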